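\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fL{\mathfrak{L}}
\def\fsl{\mathfrak{sl}}
\def\la{\lambda}
\def\Gr{\mathrm{Gr}}
\def\Hom{\mathrm{Hom}}
\def\im{\mathrm{im}\,}
\def\Res{\mathrm{Res}}

\title{Root subsystems and tensor products\\ for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
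The Parthasarathy-Ranga Rao-Varadarajan (PRV) theorem produces components of a tensor product $L(\la)\otimes L(\mu)$ from pairs of extremal weights. We show that, for every Kac-Moody algebra with a symmetric Cartan matrix, this is the rank zero case of a general statement: each tensor product component for a root subsystem produces a component for the whole algebra. The proof rests on a new criterion, which says that $L(\nu)$ occurs in $L(\la)\otimes L(\mu)$ exactly when one of an explicit family of iterated residues is nonzero. These residues are matrix coefficients of lattice vertex operators, and they also compute degrees of projective varieties attached to Nakajima's quiver varieties. In symmetric type we obtain the theorem of Montagard-Pasquier-Ressayre without its simplicity hypothesis, and Kumar's root components for all real roots.
\end{abstract}

\section{Introduction}

A \emph{tensor product multiplicity} is a count of folded paths. For integrable highest weight modules of a symmetrizable Kac-Moody algebra $\fg$, the multiplicity of $L(\nu)$ in $L(\la)\otimes L(\mu)$ is the number of Lakshmibai-Seshadri (LS) paths of shape $\mu$ which run from $\la$ to $\nu$ inside the dominant chamber \cite{Li}. Folded paths also index cells in affine flag varieties and in their Kac-Moody analogues \cite{GL,PRS,GR}. There every positively folded path contributes, and the LS paths are only those of maximal dimension. The difference matters when one changes the root system. A path folded along the walls of a root subsystem is a folded path for $\fg$, but it is usually not an LS path for $\fg$. So the path model does not say whether tensor product components for the subsystem give components for $\fg$.

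Assume that the Cartan matrix of $\fg$ is symmetric, so that all real roots have $(\gamma,\gamma)=2$. A \emph{simple system} is a set
\begin{equation}\label{simplesystem}
\Pi=\{\gamma_1,\ldots,\gamma_k\}\ \hbox{of real roots,}\qquad\hbox{with}\quad (\gamma_i,\gamma_j)\le 0\ \hbox{for $i\ne j$.}
\end{equation}
It has a Kac-Moody algebra $\fg_\Pi$ with Cartan matrix $((\gamma_i,\gamma_j))$, simple roots $\beta_1,\ldots,\beta_k$ and modules $L_\Pi(\la')$. The examples to keep in mind are
$$
\begin{array}{ll}
\Pi=\emptyset, & \fg_\Pi=0,\\
\Pi=\{\gamma\},\ \hbox{any real root,} & \fg_\Pi=\fsl_2,\\
\Pi=\{\alpha_j\mid j\in J\}, & \fg_\Pi\ \hbox{of Levi type,}\\
\Pi=\hbox{a proper part of an extended Dynkin diagram,}\quad & \hbox{such as $A_8$ or $D_8$ in $E_8$.}
\end{array}
$$
Write $\xi^+$ for the dominant element in the orbit of $\xi$ under the Weyl group $W$. For the first example the answer is the classical PRV theorem, see \cite{Ku1}, \cite{Ma} and \cite{Li}.

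\begin{thm}\label{PRV}
If $\la,\mu$ are dominant integral weights and $u,v\in W$ then $L((u\la+v\mu)^+)$ occurs in $L(\la)\otimes L(\mu)$.
\end{thm}

Here we prove the corresponding statement for every simple system. Suppose that $u\la$ and $v\mu$ pair nonnegatively with $\Pi$, and let $\la'$ and $\mu'$ be the dominant weights of $\fg_\Pi$ which they define. Theorem \ref{mainthm} says that
\begin{equation}\label{transfer}
\begin{array}{ll}
\hbox{if} & L_\Pi\big(\la'+\mu'-\sum_j m_j\beta_j\big)\ \hbox{occurs in}\ L_\Pi(\la')\otimes L_\Pi(\mu')\\[6pt]
\hbox{then}\quad & L\big((u\la+v\mu-\sum_j m_j\gamma_j)^+\big)\ \hbox{occurs in}\ L(\la)\otimes L(\mu).
\end{array}
\end{equation}
The tool is a criterion for occurrence which does not refer to a choice of positive roots (Theorem \ref{criterion}): $L(\nu)$ occurs if and only if
\begin{equation}\label{introres}
\Res\ \prod_{a} x_a^{-(v\mu,\gamma_a)}(1-x_a)^{-(u\la,\gamma_a)}\prod_{a<b}(x_b-x_a)^{(\gamma_a,\gamma_b)}\ \ne\ 0
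\end{equation}
for some $u,v\in W$ and some sequence of real roots $\gamma_1,\ldots,\gamma_m$ with $\nu=(u\la+v\mu-\sum_a\gamma_a)^+$. The residue sees only inner products, so it is the same for $\fg_\Pi$ and for $\fg$.

Parts of \eqref{transfer} were known. For $\Pi=\{\gamma\}$, Montagard, Pasquier and Ressayre \cite{MPR1,MPR2} proved it when one of $\gamma$, $u^{-1}\gamma$, $v^{-1}\gamma$ is simple. The \emph{root components} $L(\la+\mu-\gamma)$ were constructed by Kumar \cite{Ku2} in finite type and by Jeralds and Kumar \cite{JK} in affine type. These papers also treat nonsymmetric Cartan matrices, and \cite{JK} treats imaginary roots, neither of which is covered here. For Levi subsystems and triples on a regular face of the tensor cone, Roth \cite{Ro} proved an equality of multiplicities in finite type. In finite type the conclusion of \eqref{transfer} is known after multiplying all weights by a saturation factor \cite{KM2}, and this factor is $1$ in type $A$ \cite{KT} and type $D$ \cite{OAI}. No argument of this kind can work in general, because saturation fails already for $\widehat{\fsl}_2$ (Remark \ref{limits}).

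The main open question in this area is the conjecture of Kapovich and Millson \cite[Conj.\,1.4(1)]{KM1} that saturation holds for all simply laced groups. We do not settle it in type $E$. Corollary \ref{walls} proves it for those triples which come from a subsystem of classical type.

\section{Kac-Moody algebras and iterated residues}

This section fixes notation and defines the residue in \eqref{introres}. The reference for Kac-Moody algebras is \cite{Kac1}, and for crystals it is \cite{Kas}.

Let $A=(a_{ij})_{1\le i,j\le n}$ be a symmetric matrix with $a_{ii}=2$ and $a_{ij}\in\ZZ_{\le0}$ for $i\ne j$. Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be its Kac-Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and root lattice $Q$. The invariant form on $\fh^*$ is normalised by $(\alpha_i,\alpha_j)=a_{ij}$. For a weight $\la$ put $\la_i=(\la,\alpha_i)$, and let $P^+$ be the set of $\la\in\fh^*$ with all $\la_i\in\ZZ_{\ge0}$. The \emph{real roots} are the $w\alpha_i$ with $w\in W$.

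The algebra $\fg$ is presented by the Chevalley and Serre relations \cite[Thm.\,9.11]{Kac1}. An integrable highest weight module of highest weight $\la$ is the irreducible module $L(\la)$ \cite[Cor.\,10.4]{Kac1}. For $\la,\mu\in P^+$ the module $T=L(\la)\otimes L(\mu)$ is a direct sum of modules $L(\nu)$, $\nu\in P^+$ \cite[\S10.7]{Kac1}. Therefore
\begin{equation}\label{coinv}
L(\nu)\ \hbox{occurs in $T$}\qquad\hbox{if and only if}\qquad \nu\ \hbox{is a weight of}\ T/\fn^-T.
\end{equation}
The set of weights of $T$ is $W$-stable and bounded above by $\la+\mu$, so each weight $\xi$ of $T$ has a conjugate $\xi^+\in P^+$. By the tensor product rule for crystals \cite[\S4]{Kas}, the multiplicity of $L(\la+\mu-\beta)$ in $T$ is
\begin{equation}\label{crystalrule}
\mathrm{Card}\{\,b\in B(\mu)\mid \mathrm{wt}(b)=\mu-\beta\ \hbox{and}\ \varepsilon_i(b)\le\la_i\ \hbox{for all $i$}\,\}.
\end{equation}

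For any integral weights $\la,\mu$ and any real roots $\gamma_1,\ldots,\gamma_m$ define
\begin{equation}\label{Thetadefn}
\Theta(\la,\mu\mid\gamma_1,\ldots,\gamma_m)
=\Res\ \prod_{a=1}^m x_a^{-(\mu,\gamma_a)}(1-x_a)^{-(\la,\gamma_a)}\prod_{a<b}(x_b-x_a)^{(\gamma_a,\gamma_b)}.
\end{equation}
Here the product is expanded in nonnegative powers of the $x_a$ and of the $x_a/x_b$ with $a<b$, that is, in the region $|x_1|<\cdots<|x_m|<1$, and $\Res$ is the coefficient of $x_1^{-1}\cdots x_m^{-1}$. This is an integer, equal to $1$ if $m=0$. For simple roots the integrand is the master function of Schechtman and Varchenko \cite{SV} at an integer value of its exponent.

\section{Lattice vertex algebras and tensor products}

In this section we show that a nonzero residue forces a component. We use the realisation of Kac-Moody algebras by vertex operators, due to Frenkel \cite{Fr} and Borcherds \cite{Bo}. The facts about lattice vertex algebras are in \cite[\S5.4-5.5]{Kac2}.

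\subsection{The lattice vertex algebra}

Fix $\la,\mu\in P^+$. Let $\Gamma=Q\oplus\ZZ\hat\la\oplus\ZZ\hat\mu$, where $\hat\la$ and $\hat\mu$ are symbols, and extend the form on $Q$ by
$$(\hat\la,\alpha_i)=\la_i,\qquad(\hat\mu,\alpha_i)=\mu_i,\qquad(\hat\la,\hat\la)=(\hat\la,\hat\mu)=(\hat\mu,\hat\mu)=0.$$
Then $\Gamma$ is even, and $W$ acts on it by $s_i\eta=\eta-(\eta,\alpha_i)\alpha_i$. Let $\pi\colon\Gamma\to\fh^*$ be the $W$-equivariant map which is the identity on $Q$ and sends $\hat\la,\hat\mu$ to $\la,\mu$. Embed $\Gamma$ in a nondegenerate even lattice, for example $\Gamma\oplus\Hom(\Gamma,\ZZ)$. Let $V$ be the part of the vertex algebra of this lattice whose lattice degree lies in $\Gamma$. Write $Y(b,z)=\sum_n b_nz^{-n-1}$ for $b\in V$. We need four standard properties.

\begin{enumerate}
\item[(V1)] $V$ is the direct sum of finite dimensional spaces $V_{\eta,d}$, for $\eta\in\Gamma$ and $d\in\ZZ$. The space $V_{\eta,d}$ is zero if $d<\frac12(\eta,\eta)$, and is a line $\CC e^\eta$ if $d=\frac12(\eta,\eta)$. If $b\in V_{\eta,d}$ then $b_nV_{\eta',d'}\subseteq V_{\eta+\eta',\,d+d'-n-1}$.
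\item[(V2)] Zero modes are derivations: $[a_0,b_n]=(a_0b)_n$ for $a,b\in V$.
\item[(V3)] For $(\gamma,\gamma)=2$ put $X_\gamma=(e^\gamma)_0$. Then $[X_\gamma,X_{-\gamma}]$ acts on $V_{\eta,d}$ by $\pm(\gamma,\eta)$, with a sign depending only on $\gamma$.
\item[(V4)] Let $\langle\eta|\colon V\to\CC$ be the coefficient of $e^\eta$. If $\eta=\eta_0+\cdots+\eta_r$ then
$$\langle\eta|\,Y(e^{\eta_r},x_r)\cdots Y(e^{\eta_1},x_1)e^{\eta_0}
=\pm\prod_{a=1}^r x_a^{(\eta_0,\eta_a)}\prod_{1\le a<b\le r}(x_b-x_a)^{(\eta_a,\eta_b)},$$
expanded in the region $|x_1|<\cdots<|x_r|$.
\end{enumerate}

\subsection{The action of $\fg$}

By (V1), $X_\gamma$ maps $V_{\eta,d}$ to $V_{\eta+\gamma,d}$. For $i\ne j$ the vectors $\alpha_i-\alpha_j$ and $(1-a_{ij})\alpha_i+\alpha_j$ both have $\frac12(\eta,\eta)=2-a_{ij}>1$. Hence
$$X_{\alpha_i}e^{-\alpha_j}=0\qquad\hbox{and}\qquad X_{\pm\alpha_i}^{1-a_{ij}}e^{\pm\alpha_j}=0.$$
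By (V2) and (V3), the operators $e_i=X_{\alpha_i}$ and $f_i=\pm X_{-\alpha_i}$, with $\fh$ acting on $V_{\eta,d}$ by $\pi(\eta)$, satisfy the Chevalley and Serre relations. So $V$ is a $\fg$-module.

For fixed $\eta$ and $d$ the sum $\bigoplus_k V_{\eta+k\alpha_i,d}$ is finite dimensional, by (V1) and $(\alpha_i,\alpha_i)>0$. Thus $V$ is integrable, and
$$\tilde s_i=\exp(e_i)\exp(-f_i)\exp(e_i)\qquad\hbox{maps $V_{\eta,d}$ onto $V_{s_i\eta,d}$.}$$
By (V2), $\tilde s_i$ is an automorphism of the vertex algebra $V$. For $w\in W$ let $\tilde w$ be the product of the $\tilde s_i$ along a word for $w$. Then
\begin{equation}\label{Waction}
\tilde we^\eta\in\CC^\times e^{w\eta},\qquad
\langle w\eta|\circ\tilde w\in\CC^\times\langle\eta|,\qquad
\tilde wX_{\gamma}\tilde w^{-1}\in\CC^\times X_{w\gamma}.
\end{equation}

If $\eta\in\Gamma$ and $\pi(\eta)\in P^+$ then $\frac12(\eta+\alpha_i,\eta+\alpha_i)>\frac12(\eta,\eta)$. Since $e_i$ and $f_i$ preserve $d$, (V1) gives
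\begin{equation}\label{extremal}
e_ie^\eta=0\qquad\hbox{and}\qquad\langle\eta|\circ f_i=0,\qquad\hbox{for all $i$.}
\end{equation}
In particular the submodules $U$ and $U'$ generated by $e^{\hat\la}$ and $e^{\hat\mu}$ are integrable highest weight modules, so
$$U\cong L(\la)\qquad\hbox{and}\qquad U'\cong L(\mu).$$
They are stable under all $\tilde w^{\pm1}$. By \eqref{Waction} they contain $e^{u\hat\la}$ and $e^{v\hat\mu}$, respectively, for all $u,v\in W$, and they are stable under $X_\gamma$ for every real root $\gamma$.

\subsection{The functionals $\vartheta_\eta$}

For $\eta\in\Gamma$ define
$$\vartheta_\eta\colon U\otimes U'\longrightarrow\CC\qquad\hbox{by}\qquad
\vartheta_\eta(b\otimes c)=\sum_{n\in\ZZ}\langle\eta|\,b_nc.$$
For homogeneous $b$ and $c$ at most one term is nonzero, and $\vartheta_\eta$ vanishes on all weight spaces except that of weight $\pi(\eta)$.

Suppose that $\vartheta_\eta\ne0$. Then $\xi=\pi(\eta)$ is a weight of $U\otimes U'$, so there is $w\in W$ with $w\xi=\xi^+$. Since $\tilde w$ is an automorphism of $V$, \eqref{Waction} shows that $\vartheta_{w\eta}\circ(\tilde w\otimes\tilde w)$ is a nonzero multiple of $\vartheta_\eta$. Hence $\vartheta_{w\eta}\ne0$. By (V2) and \eqref{extremal},
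$$\vartheta_{w\eta}(f_ib\otimes c+b\otimes f_ic)=\sum_n\langle w\eta|\,f_i(b_nc)=0.$$
So $\vartheta_{w\eta}$ vanishes on $\fn^-(U\otimes U')$, and $L(\xi^+)$ occurs in $U\otimes U'$ by \eqref{coinv}.

Now let $u,v\in W$, let $\gamma_1,\ldots,\gamma_m$ be real roots and put $\eta=u\hat\la+v\hat\mu-\sum_a\gamma_a$. Apply (V4) to the sequence $v\hat\mu,-\gamma_1,\ldots,-\gamma_m,u\hat\la$. Take the coefficient of $x_1^{-1}\cdots x_m^{-1}$, which is a multiple of a power of $x_{m+1}$, and set $x_{m+1}=1$. The result is
\begin{equation}\label{thetaTheta}
\vartheta_\eta\big(e^{u\hat\la}\otimes X_{-\gamma_m}\cdots X_{-\gamma_1}e^{v\hat\mu}\big)
=\pm\,\Theta(u\la,v\mu\mid\gamma_1,\ldots,\gamma_m),
\end{equation}
and the vector on the left lies in $U\otimes U'$. This establishes the first half of the criterion.

\begin{thm}\label{sufficient}
Let $\la,\mu\in P^+$, let $u,v\in W$ and let $\gamma_1,\ldots,\gamma_m$ be real roots such that $\Theta(u\la,v\mu\mid\gamma_1,\ldots,\gamma_m)\ne0$. Then $\xi=u\la+v\mu-\sum_a\gamma_a$ has a dominant conjugate, and $L(\xi^+)$ occurs in $L(\la)\otimes L(\mu)$.
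\end{thm}

\section{Quiver varieties and the degrees of the varieties $D_Z$}

In this section we show that every component is detected by a residue. The varieties and correspondences are those of Nakajima \cite{Na1,Na2}, and the proof of Lemma \ref{span} is the usual induction on $\varepsilon_i$ from \cite{Lu1} and \cite{Na2}. A related link between residues, lattice vertex algebras and the homology of quiver moduli is developed by Joyce \cite{Jo}. What we add is the positivity in Lemma \ref{degree} and its use. Our reference for intersection theory is \cite{Fu}, and $\PP(\cE)$ denotes the bundle of lines in $\cE$.

\subsection{The varieties $\fL(\beta)$}

Fix $\mu\in P^+$. Take the quiver with $-a_{ij}$ arrows $h\colon i\to j$ for each ordered pair $i\ne j$. Choose an involution $h\mapsto\bar h$ which reverses arrows, and signs $\epsilon(h)=-\epsilon(\bar h)$. Let $I_i$ be the space of finitely supported functions $f$ on the set of paths starting at $i$, where $f(p)\in\CC^{\mu_j}$ if $p$ ends at $j$. For $h\colon i\to j$ define $\phi_h\colon I_i\to I_j$ by $(\phi_hf)(p)=f(hp)$, where $hp$ is $h$ followed by $p$. The value of $f$ on the trivial path and the functions $\phi_hf$ give an isomorphism
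\begin{equation}\label{Idecomp}
I_i\cong\CC^{\mu_i}\oplus\bigoplus_{h\colon i\to j}I_j.
\end{equation}

For $\beta=\sum_ib_i\alpha_i$ with $b_i\in\ZZ_{\ge0}$, let $\fL(\beta)$ be the set of $M=\bigoplus_iM_i$, with $M_i\subseteq I_i$ of dimension $b_i$, such that $M$ is stable under all $\phi_h$ and
$$\sum_{h\colon i\to j}\epsilon(h)\phi_{\bar h}\phi_h=0\qquad\hbox{on $M_i$, for each $i$.}$$
Such an $M$ is a nilpotent module for the preprojective algebra. Its elements are therefore supported on paths of length less than $\sum_ib_i$. Thus $\fL(\beta)$ is a closed subvariety of a product of Grassmannians, and it carries tautological bundles $\cM_i$. It is Nakajima's Lagrangian quiver variety, in the form given in \cite{Lu2} and \cite{ST}. Put
$$d(\beta)=(\mu,\beta)-\tfrac12(\beta,\beta)
\qquad\hbox{and}\qquad
\varepsilon_i(M)=\dim\Big(M_i\Big/\sum_{h\colon j\to i}\phi_hM_j\Big).$$
The function $\varepsilon_i$ is upper semicontinuous. Write $\varepsilon_i(Z)$ for its generic value on an irreducible component $Z$. We use two known results.

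\begin{enumerate}
\item[(Q1)] \cite[\S5]{Na1} Every irreducible component of $\fL(\beta)$ has dimension $d(\beta)$.
\item[(Q2)] \cite{KS,Sa} There is a bijection between the irreducible components of $\fL(\beta)$ and the elements of $B(\mu)$ of weight $\mu-\beta$, and it preserves every $\varepsilon_i$.
\end{enumerate}
Let $\mathsf A(\beta)$ be the Chow group of $d(\beta)$-cycles on $\fL(\beta)$, with rational coefficients. By (Q1) it has the basis $\{[Z]\}$ of irreducible components. The variety $\fL(0)$ is a point, whose class we call $1$.

\subsection{The operators $F_i$}

Fix $i$. For $M\in\fL(\beta)$, use \eqref{Idecomp} to define
$$N=\CC^{\mu_i}\oplus\bigoplus_{h\colon i\to j}M_j,\qquad\hbox{so that}\quad M_i\subseteq N\subseteq I_i.$$
The spaces $N/M_i$ form a vector bundle $\cC$ on $\fL(\beta)$, and $\sum_h\epsilon(h)\phi_{\bar h}\phi_h$ induces a map
$$\tau\colon\cC\longrightarrow\cM_i,\qquad\hbox{with}\quad
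\mathrm{rk}\,\cC-b_i=(\mu-\beta,\alpha_i)\quad\hbox{and}\quad\dim\mathrm{coker}\,\tau=\varepsilon_i(M).$$
For $f\in I_i\setminus M_i$, the space $M'=M+\CC f$ lies in $\fL(\beta+\alpha_i)$ if and only if $f\in N$ and $\tau f=0$. In that case $\varepsilon_i(M')=\varepsilon_i(M)+1$.

Let $p\colon\PP(\cC)\to\fL(\beta)$ be the projection and let $\ell\subseteq p^*\cC$ be the tautological line. The map $\tau$ gives a section $\sigma$ of $\ell^*\otimes\cM_i$, whose zero locus $P$ is the variety of pairs $M\subset M'$. Let $q\colon P\to\fL(\beta+\alpha_i)$ send the pair to $M'$. On $P$,
\begin{equation}\label{tautseq}
q^*\cM_j=\cM_j\ \hbox{ for $j\ne i$,}\qquad\hbox{and}\qquad
0\to\cM_i\to q^*\cM_i\to\ell\to0\ \hbox{ is exact.}
\end{equation}
Let $\sigma^!$ be the refined Gysin map of $\sigma$, which takes cycle classes on $\PP(\cC)$ to classes on $P$ and lowers dimension by $b_i$ \cite[\S6.2 and \S14.1]{Fu}. Since
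$$d(\beta)+(\mathrm{rk}\,\cC-1)-b_i=d(\beta+\alpha_i),$$
we can define
$$F_i=q_*\,\sigma^!\,p^*\colon\ \mathsf A(\beta)\longrightarrow\mathsf A(\beta+\alpha_i).$$

\begin{lem}\label{span}
The classes $F_{i_m}\cdots F_{i_1}1$ with $\alpha_{i_1}+\cdots+\alpha_{i_m}=\beta$ span $\mathsf A(\beta)$.
\end{lem}

\begin{proof}
Let $\beta\ne0$ and let $Z$ be a component of $\fL(\beta)$. Since the modules are nilpotent, $c=\varepsilon_i(Z)$ is positive for some $i$. We shall find a component $Z'$ of $\fL(\beta-\alpha_i)$ with
\begin{equation}\label{triangular}
F_i[Z']\in(-1)^{c-1}c\,[Z]+\sum_{\varepsilon_i(Z'')>c}\QQ\,[Z''].
\end{equation}
Descending induction on $c$ then shows that $[Z]$ is in the image of $F_i$, and induction on $\sum_jb_j$ completes the proof.

\smallskip\noindent
Step 1: Put $\beta_0=\beta-c\alpha_i$, and let $\fL_0\subseteq\fL(\beta_0)$ be the open set where $\varepsilon_i=0$. On $\fL_0$ the kernel of $\tau$ is a vector bundle $\cK$ of rank $k=(\mu-\beta_0,\alpha_i)$. Replacing $M_i$ by $\im\tau$ identifies the locus $\{\varepsilon_i=r\}$ in $\fL(\beta_0+r\alpha_i)$ with the Grassmann bundle $\Gr_r(\cK)$ over $\fL_0$. So $Z$ is the closure of $\Gr_c(\cK|_Y)$ for some component $Y$ of $\fL_0$. Let $Z'$ be the closure of $\Gr_{c-1}(\cK|_Y)$. It is a component of $\fL(\beta-\alpha_i)$, by (Q1) and the identity $d(\beta_0+r\alpha_i)=d(\beta_0)+r(k-r)$.

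\smallskip\noindent
Step 2: To prove \eqref{triangular} we may restrict to the open set $\{\varepsilon_i\le c\}$ of $\fL(\beta)$. Its preimage under $q$ is the part of $P$ over the open set $\{\varepsilon_i\le c-1\}$, and this open set meets $Z'$ in $\Gr_{c-1}(\cK|_Y)$. There $\tau$ has kernel $\cK/\cS$ and cokernel $\cS$, where $\cS$ is the tautological bundle of rank $c-1$. So $\sigma$ is a regular section of the subbundle $\ell^*\otimes\im\tau$, with zero scheme $\PP(\cK/\cS)$. By the excess intersection formula \cite[\S6.3]{Fu},
$$\sigma^!p^*[Z']=c_{c-1}(\ell^*\otimes\cS)\cap[\PP(\cK/\cS)].$$

\smallskip\noindent
Step 3: The map $q\colon\PP(\cK/\cS)\to\Gr_c(\cK|_Y)$ sends a flag $\cS\subset\cS'$ to $\cS'$. It is a $\PP^{c-1}$-bundle, and $\ell^*\otimes\cS=\Hom(\cS'/\cS,\cS)$ is its relative cotangent bundle. The top Chern class of the cotangent bundle of $\PP^{c-1}$ has degree $(-1)^{c-1}c$, which gives \eqref{triangular}.
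\end{proof}

\subsection{Residues as Segre numbers}

Let $x_{j,1},\ldots,x_{j,b_j}$ be the Chern roots of $\cM_j^*$. A polynomial $g$ in these variables which is symmetric in each group is a polynomial in the Chern classes of the $\cM_j$. For $\zeta\in\mathsf A(\beta)$ write $\int_\zeta g$ for the degree of the zero dimensional part of $g\cap\zeta$.

Let $g(x,y)$ be such a polynomial for $\beta+\alpha_i$, with $y$ the extra variable in the $i$th group. By \eqref{tautseq}, its pullback to $P$ is obtained by putting $y=c_1(\ell^*)$. The pushforward of $\sigma^!$ to $\PP(\cC)$ is multiplication by
$$c_{b_i}(\ell^*\otimes\cM_i)=\prod_a(y-x_{i,a}).$$
By the definition of Segre classes \cite[\S3.1-3.2]{Fu}, $p_*$ sends a polynomial in $y$ to the coefficient of $y^{-1}$ in its quotient by
$$\sum_r c_r(\cC)\,y^{\mathrm{rk}\,\cC-r}
=y^{\mu_i}\prod_{j\ne i}\prod_a(y-x_{j,a})^{-a_{ij}}\prod_a(y-x_{i,a})^{-1}.$$
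Since $a_{ii}=2$, the projection formula gives
\begin{equation}\label{onestep}
\int_{F_i\zeta}g=\int_\zeta\ \Res_y\Big(g(x,y)\,y^{-\mu_i}\prod_{j,a}(y-x_{j,a})^{a_{ij}}\Big),
\end{equation}
where the product is expanded in powers of the $x_{j,a}/y$. The residue is again a polynomial which is symmetric in each group, so \eqref{onestep} can be iterated.

Now let $\la\in P^+$, and on $\fL(\beta)$ put
$$\cE=\bigoplus_i\Hom(\CC^{\la_i},\cM_i),\qquad\hbox{with Segre class}\quad
s(\cE)=c(\cE)^{-1}=\prod_{i,a}(1-x_{i,a})^{-\la_i}.$$
Apply \eqref{onestep} $m$ times to the part of $s(\cE)$ of degree $d(\beta)$. The other homogeneous parts do not contribute to either side, and so
\begin{equation}\label{SegreTheta}
\int_{F_{i_m}\cdots F_{i_1}1}s(\cE)=\Theta(\la,\mu\mid\alpha_{i_1},\ldots,\alpha_{i_m}).
\end{equation}

The bundle $\cE$ is a subbundle of a trivial bundle, whose fibre $H$ is a finite dimensional subspace of $\bigoplus_i\Hom(\CC^{\la_i},I_i)$. For a component $Z$ of $\fL(\beta)$ let
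$$D_Z\ \hbox{be the image of}\ \PP(\cE|_Z)\longrightarrow\PP(H).$$

\begin{lem}\label{degree}
Let $\beta\ne0$ and let $Z$ be a component of $\fL(\beta)$ with $\varepsilon_i(Z)\le\la_i$ for all $i$. Then
$$\int_{[Z]}s(\cE)=\deg D_Z>0.$$
\end{lem}

\begin{proof}
A point of $\PP(\cE|_Z)$ is a pair $(M,\varphi)$, where $M\in Z$ and $\varphi=(\varphi_i\colon\CC^{\la_i}\to M_i)$ is nonzero and taken up to a scalar. A nilpotent module $M$ is generated by any graded subspace which surjects onto $M/\sum_h\phi_hM$. So, by the hypothesis, the pairs such that the image of $\varphi$ generates $M$ form a nonempty open subset of the irreducible variety $\PP(\cE|_Z)$. For such a pair $(M,\varphi)$, any $M'\in Z$ containing the image of $\varphi$ contains $M$, and hence equals $M$. Thus $\PP(\cE|_Z)\to D_Z$ is birational. The bundle $\cO(1)$ on $\PP(\cE|_Z)$ is the pullback of $\cO(1)$ on $\PP(H)$, and its top self-intersection number is $\int_{[Z]}s(\cE)$.
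\end{proof}

Suppose that $L(\la+\mu-\beta)$ occurs in $L(\la)\otimes L(\mu)$ and $\beta\ne0$. By \eqref{crystalrule} and (Q2) there is a component $Z$ as in Lemma \ref{degree}. So the linear form $\zeta\mapsto\int_\zeta s(\cE)$ on $\mathsf A(\beta)$ is nonzero. By Lemma \ref{span} it is nonzero on some $F_{i_m}\cdots F_{i_1}1$. Together with \eqref{SegreTheta}, and the empty sequence for $\beta=0$, this gives the second half of the criterion.

\begin{thm}\label{necessary}
Let $\la,\mu\in P^+$. If $L(\la+\mu-\beta)$ occurs in $L(\la)\otimes L(\mu)$ then there is a sequence $i_1,\ldots,i_m$ with
$$\alpha_{i_1}+\cdots+\alpha_{i_m}=\beta\qquad\hbox{and}\qquad\Theta(\la,\mu\mid\alpha_{i_1},\ldots,\alpha_{i_m})\ne0.$$
\end{thm}

\section{The transfer from root subsystems}

This section combines the two halves to prove the main theorem. Applied to the same algebra, Theorems \ref{sufficient} and \ref{necessary} give the following.

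\begin{thm}\label{criterion}
Let $\fg$ have a symmetric Cartan matrix and let $\la,\mu,\nu\in P^+$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L(\nu)$ occurs in $L(\la)\otimes L(\mu)$.
\item[(b)] There are simple roots $\gamma_1,\ldots,\gamma_m$ with $\nu=\la+\mu-\sum_a\gamma_a$ and $\Theta(\la,\mu\mid\gamma_1,\ldots,\gamma_m)\ne0$.
\item[(c)] There are $u,v\in W$ and real roots $\gamma_1,\ldots,\gamma_m$ with $u\la+v\mu-\sum_a\gamma_a\in W\nu$ and $\Theta(u\la,v\mu\mid\gamma_1,\ldots,\gamma_m)\ne0$.
\end{enumerate}
\end{thm}

They can also be applied to different algebras. Let $\Pi=\{\gamma_1,\ldots,\gamma_k\}$ be a simple system as in \eqref{simplesystem}. Its elements need not be positive or linearly independent. The matrix $((\gamma_i,\gamma_j))$ is a symmetric Cartan matrix, so the preceding sections apply to $\fg_\Pi$. Let $\la,\mu\in P^+$ and $u,v\in W$, and let $\la',\mu'$ be dominant weights of $\fg_\Pi$ such that
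\begin{equation}\label{restrict}
(\la',\beta_j)=(u\la,\gamma_j)\qquad\hbox{and}\qquad(\mu',\beta_j)=(v\mu,\gamma_j),\qquad\hbox{for $1\le j\le k$.}
\end{equation}
Suppose that $L_\Pi(\la'+\mu'-\sum_jm_j\beta_j)$ occurs in $L_\Pi(\la')\otimes L_\Pi(\mu')$. Theorem \ref{necessary} for $\fg_\Pi$ provides a sequence $j_1,\ldots,j_m$, containing each $j$ exactly $m_j$ times, for which $\Theta(\la',\mu'\mid\beta_{j_1},\ldots,\beta_{j_m})\ne0$. By \eqref{restrict} and $(\beta_i,\beta_j)=(\gamma_i,\gamma_j)$, the integrand in \eqref{Thetadefn} is unchanged if we replace $\la',\mu',\beta_j$ by $u\la,v\mu,\gamma_j$. Hence
$$\Theta(u\la,v\mu\mid\gamma_{j_1},\ldots,\gamma_{j_m})\ne0,$$
and Theorem \ref{sufficient} for $\fg$ yields our main result.

\begin{thm}\label{mainthm}
Let $\fg$ be a Kac-Moody algebra with a symmetric Cartan matrix and let $\Pi=\{\gamma_1,\ldots,\gamma_k\}$ be a simple system of real roots. Let $\la,\mu\in P^+$ and $u,v\in W$, and let $\la',\mu'$ be dominant weights of $\fg_\Pi$ satisfying \eqref{restrict}. If
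$$L_\Pi\Big(\la'+\mu'-\sum_jm_j\beta_j\Big)\quad\hbox{occurs in}\quad L_\Pi(\la')\otimes L_\Pi(\mu')$$
then $\xi=u\la+v\mu-\sum_jm_j\gamma_j$ has a dominant conjugate, and
$$L(\xi^+)\quad\hbox{occurs in}\quad L(\la)\otimes L(\mu).$$
\end{thm}

For $\Pi=\emptyset$ this is Theorem \ref{PRV} in symmetric type. For $\Pi=\{\gamma\}$ the Clebsch-Gordan rule gives the following statement, with no simplicity hypothesis on $\gamma$, $u^{-1}\gamma$ or $v^{-1}\gamma$.

\begin{cor}\label{segments}
Let $\gamma$ be a real root, let $u,v\in W$, and let $m$ be an integer with
$$0\le m\le\min\{(u\la,\gamma),(v\mu,\gamma)\}.$$
Then $L((u\la+v\mu-m\gamma)^+)$ occurs in $L(\la)\otimes L(\mu)$. In particular, if $(\la,\gamma)>0$, $(\mu,\gamma)>0$ and $\la+\mu-\gamma\in P^+$ then $L(\la+\mu-\gamma)$ occurs.
\end{cor}

The saturation theorems \cite{KT} and \cite[Thm.\,1.1]{OAI} state that, for a simple Lie algebra of type $A$ or $D$ and dominant weights $\la',\mu',\nu'$ with $\la'+\mu'-\nu'$ in the root lattice, $L(\nu')$ occurs in $L(\la')\otimes L(\mu')$ as soon as $L(N\nu')$ occurs in $L(N\la')\otimes L(N\mu')$ for some $N\ge1$. Applying them to each simple factor of $\fg_\Pi$ gives a sufficient condition by linear inequalities.

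\begin{cor}\label{walls}
In the setting of \eqref{restrict}, assume that $\fg_\Pi$ is a sum of simple Lie algebras of types $A$ and $D$. Let $m_j\in\ZZ$ and put $\nu'=\la'+\mu'-\sum_jm_j\beta_j$. If $L_\Pi(N\nu')$ occurs in $L_\Pi(N\la')\otimes L_\Pi(N\mu')$ for some $N\ge1$ then $L((u\la+v\mu-\sum_jm_j\gamma_j)^+)$ occurs in $L(\la)\otimes L(\mu)$.
\end{cor}

If $\Pi$ consists of simple roots, $\la+\mu-\nu\in Q$ and $u\la+v\mu-\sum_jm_j\gamma_j\in W\nu$, then the $m_j$ are automatically integers. So in type $E$ the conjecture of Kapovich and Millson holds for all triples which come, after Weyl translation, from the tensor cone of a Levi subalgebra of classical type. The triple does not have to lie on a face of the tensor cone of $\fg$.

\begin{remark}
Theorem \ref{mainthm} extends to any number of tensor factors by induction. Indeed, $\xi$ is a $W$-translate of $\xi^+$, and its pairings with $\Pi$ are the coordinates of the dominant weight $\la'+\mu'-\sum_jm_j\beta_j$. So the theorem can be applied again, to $\xi^+$ and the next factor.
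\end{remark}

\begin{remark}\label{limits}
The symmetry of the Cartan matrix cannot be dropped. For $\mathfrak{so}_5$ let $\la=\mu=\gamma$ be the highest weight of the $5$-dimensional module, a short root. The $\fsl_2$ of $\gamma$ allows $m=1$, but $L(\la)\otimes L(\la)$ has components of dimensions $14$, $10$ and $1$ only.

Nor can Theorem \ref{mainthm} be deduced from a saturation property of $\fg$. For $\widehat{\fsl}_2$ the module $L(4\Lambda_0-2\delta)$ occurs in $L(2\Lambda_0)^{\otimes2}$, while $L(2\Lambda_0-\delta)$ does not occur in $L(\Lambda_0)^{\otimes2}$.
\end{remark}

\section{An example}

Let $\fg$ be the hyperbolic Kac-Moody algebra with
$$A=\begin{pmatrix}2&-3\\-3&2\end{pmatrix},\qquad\hbox{and let}\qquad
\la=\mu=2\omega_1,\quad u=v=1,\quad\gamma=s_1\alpha_2=3\alpha_1+\alpha_2,$$
where $(\omega_1,\alpha_1)=1$ and $(\omega_1,\alpha_2)=0$. Then $(\la,\gamma)=(\mu,\gamma)=6$, and Corollary \ref{segments} shows that $L(2\omega_1)^{\otimes2}$ has components with highest weights
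$$4\omega_1,\qquad\nu=4\omega_1-3\alpha_1-\alpha_2,\qquad\hbox{and}\qquad4\omega_1-4\alpha_1-m\alpha_2\quad\hbox{for $2\le m\le6$.}$$
We follow the component $L(\nu)$ through both halves of the argument.

\smallskip\noindent
Step 1: The residue for the subsystem $\{\gamma\}$ is
$$\Theta(\la,\mu\mid\gamma)=\Res\ x^{-6}(1-x)^{-6}=\binom{10}{5}=252.$$
By Lemma \ref{degree} for $\fsl_2$, this is the degree of the variety $\PP^5\times\PP^5$ of $6\times6$ matrices of rank one. By Theorem \ref{sufficient}, $L(\nu)$ occurs.

\smallskip\noindent
Step 2: A point of $\fL(\gamma)$ has $\dim M_1=3$ and $\dim M_2=1$. The arrows, with their signs, give a complex
$$M_1\longrightarrow M_2^{\oplus3}\longrightarrow M_1,\qquad\hbox{whose maps have ranks $r'$ and $r''$ with $r'+r''\le3$.}$$
Since $\mu=2\omega_1$, both ranks are positive. So $\fL(\gamma)$ has two components, of dimension $d(\gamma)=5$:
$$Z_1\ \hbox{with}\ (r',r'')=(1,2),\qquad\hbox{and}\qquad Z_2\ \hbox{with}\ (r',r'')=(2,1).$$
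They have $\varepsilon_1(Z_c)=c$ and $\varepsilon_2(Z_c)=0$. Both satisfy the inequalities in \eqref{crystalrule}, so $L(\nu)$ has multiplicity $2$.

\smallskip\noindent
Step 3: The integrand of $\Theta(\la,\mu\mid\alpha_1,\alpha_1,\alpha_2,\alpha_1)$ is
$$\frac{(x_2-x_1)^2(x_4-x_1)^2(x_4-x_2)^2}{(x_3-x_1)^3(x_3-x_2)^3(x_4-x_3)^3}\prod_{a\in\{1,2,4\}}\frac1{x_a^2(1-x_a)^2}.$$
Taking the residues in $x_1$ and $x_2$, then in $x_3$, and then in $x_4$ gives, in turn,
$$\frac{-2\,x_4^2}{x_3^6(x_4-x_3)^3(1-x_4)^2},\qquad\frac{-42}{x_4^6(1-x_4)^2},\qquad-252.$$
This is the nonzero residue promised by Theorem \ref{necessary}.

\smallskip\noindent
Step 4: By \eqref{triangular}, $F_1F_2F_1F_11=-2[Z_1]$. There is no term in $[Z_2]$, because a general module in $Z_2$ has no submodule of dimension vector $2\alpha_1$. So \eqref{SegreTheta} and Lemma \ref{degree} give $\deg D_{Z_1}=126$. In the same way
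$$F_1F_1F_2F_11=-2[Z_2]\qquad\hbox{and}\qquad\Theta(\la,\mu\mid\alpha_1,\alpha_2,\alpha_1,\alpha_1)=-252,$$
so that $\deg D_{Z_2}=126$. The two degrees add up to the number $252$ found in Step 1.

\begin{thebibliography}{MPR2}

\bibitem[Bo]{Bo} R.\ Borcherds, \emph{Vertex algebras, Kac-Moody algebras, and the Monster}, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ \textbf{83} (1986), 3068--3071.

\bibitem[Fr]{Fr} I.\ Frenkel, \emph{Representations of Kac-Moody algebras and dual resonance models}, Lectures in Appl.\ Math.\ \textbf{21}, Amer.\ Math.\ Soc., 1985, 325--353.

\bibitem[Fu]{Fu} W.\ Fulton, \emph{Intersection theory}, Second edition, Springer, 1998.

\bibitem[GL]{GL} S.\ Gaussent and P.\ Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math.\ J.\ \textbf{127} (2005), 35--88.

\bibitem[GR]{GR} S.\ Gaussent and G.\ Rousseau, \emph{Kac-Moody groups, hovels and Littelmann paths}, Ann.\ Inst.\ Fourier \textbf{58} (2008), 2605--2657.

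\bibitem[JK]{JK} S.\ Jeralds and S.\ Kumar, \emph{Root components for tensor product of affine Kac-Moody Lie algebra modules}, Represent.\ Theory \textbf{26} (2022), 825--858.

\bibitem[Jo]{Jo} D.\ Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.

\bibitem[Kac1]{Kac1} V.\ Kac, \emph{Infinite dimensional Lie algebras}, Third edition, Cambridge University Press, 1990.

\bibitem[Kac2]{Kac2} V.\ Kac, \emph{Vertex algebras for beginners}, Second edition, Amer.\ Math.\ Soc., 1998.

\bibitem[KM1]{KM1} M.\ Kapovich and J.\ Millson, \emph{Structure of the tensor product semigroup}, Asian J.\ Math.\ \textbf{10} (2006), 493--540.

\bibitem[KM2]{KM2} M.\ Kapovich and J.\ Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom.\ Dyn.\ \textbf{2} (2008), 405--480.

\bibitem[Kas]{Kas} M.\ Kashiwara, \emph{On crystal bases}, CMS Conf.\ Proc.\ \textbf{16}, Amer.\ Math.\ Soc., 1995, 155--197.

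\bibitem[KS]{KS} M.\ Kashiwara and Y.\ Saito, \emph{Geometric construction of crystal bases}, Duke Math.\ J.\ \textbf{89} (1997), 9--36.

\bibitem[KT]{KT} A.\ Knutson and T.\ Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I: Proof of the saturation conjecture}, J.\ Amer.\ Math.\ Soc.\ \textbf{12} (1999), 1055--1090.

\bibitem[Ku1]{Ku1} S.\ Kumar, \emph{Proof of the Parthasarathy-Ranga Rao-Varadarajan conjecture}, Invent.\ Math.\ \textbf{93} (1988), 117--130.

\bibitem[Ku2]{Ku2} S.\ Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer.\ J.\ Math.\ \textbf{114} (1992), 1201--1220.

\bibitem[Li]{Li} P.\ Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent.\ Math.\ \textbf{116} (1994), 329--346.

\bibitem[Lu1]{Lu1} G.\ Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv.\ Math.\ \textbf{151} (2000), 129--139.

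\bibitem[Lu2]{Lu2} G.\ Lusztig, \emph{On quiver varieties}, Adv.\ Math.\ \textbf{136} (1998), 141--182.

\bibitem[Ma]{Ma} O.\ Mathieu, \emph{Construction d'un groupe de Kac-Moody et applications}, Compositio Math.\ \textbf{69} (1989), 37--60.

\bibitem[MPR1]{MPR1} P.-L.\ Montagard, B.\ Pasquier and N.\ Ressayre, \emph{Two generalizations of the PRV conjecture}, Compos.\ Math.\ \textbf{147} (2011), 1321--1336.

\bibitem[MPR2]{MPR2} P.-L.\ Montagard, B.\ Pasquier and N.\ Ressayre, \emph{Generalizations of the PRV conjecture, II}, J.\ Pure Appl.\ Algebra \textbf{219} (2015), 5560--5572.

\bibitem[Na1]{Na1} H.\ Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras}, Duke Math.\ J.\ \textbf{76} (1994), 365--416.

\bibitem[Na2]{Na2} H.\ Nakajima, \emph{Quiver varieties and Kac-Moody algebras}, Duke Math.\ J.\ \textbf{91} (1998), 515--560.

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, \texttt{github.com/openai/math}.

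\bibitem[PRS]{PRS} J.\ Parkinson, A.\ Ram and C.\ Schwer, \emph{Combinatorics in affine flag varieties}, J.\ Algebra \textbf{321} (2009), 3469--3493.

\bibitem[Ro]{Ro} M.\ Roth, \emph{Reduction rules for Littlewood-Richardson coefficients}, Int.\ Math.\ Res.\ Not.\ (2011), no.\ 18, 4105--4134.

\bibitem[Sa]{Sa} Y.\ Saito, \emph{Crystal bases and quiver varieties}, Math.\ Ann.\ \textbf{324} (2002), 675--688.

\bibitem[ST]{ST} A.\ Savage and P.\ Tingley, \emph{Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J.\ Math.\ \textbf{251} (2011), 393--429.

\bibitem[SV]{SV} V.\ Schechtman and A.\ Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent.\ Math.\ \textbf{106} (1991), 139--194.

\end{thebibliography}
\end{document}
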